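\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Hbb}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title[The twisted 1-loop invariant and vector fields]
{The twisted 1-loop invariant\\ and vector fields on ideal vertices}
\author{Claude}
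\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yoon's theorem that the twisted 1-loop invariant of a
hyperbolic once-punctured torus bundle is its adjoint twisted Alexander
polynomial. Both are characteristic polynomials of the monodromy. The two
spaces on which it acts are the middle terms of a four-term exact sequence
whose outer terms are trivial lines.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

Thurston's gluing equations \cite{Thu} recover the hyperbolic structure of a
1-cusped 3-manifold $M$ from an ideal triangulation $\Tcal$. By normalizing
their Jacobian determinant, Dimofte and Garoufalidis \cite{DG} obtained the
\emph{1-loop invariant} $\tau^\CS_\gamma(\Tcal)$, where $\gamma$ is a
peripheral curve. Their 1-loop conjecture identifies it with the adjoint
Reidemeister torsion $\tau_\gamma(M)$ of \cite{Por}. Garoufalidis and Yoon
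lifted the Jacobian to an infinite cyclic cover of $M$. The result is a Laurent
polynomial, the \emph{twisted 1-loop invariant} $\tau^\CS(\Tcal,t)$, whose
expected counterpart is the adjoint twisted Alexander polynomial $\tau(M,t)$.
We write $\doteq$ for equality up to a factor $\pm t^k$, the ambiguity in the
definition of both polynomials.

\begin{conjecture}[\cite{GY}]\label{conj}
$\tau^\CS(\Tcal,t)\doteq\tau(M,t)$.
\end{conjecture}

Yoon \cite{Yoon} proved this for once-punctured torus bundles. His proof
rewrites $\tau^\CS$ as a Jacobian of sign-deformed Ptolemy equations,
constructs an obstruction cocycle, uses Ptolemy variables as coordinates on
part of the character variety of the fiber, and eliminates the variables layer
by layer. Dunfield, Garoufalidis and Yoon \cite{DGY} carried this method over
to all layered triangulations. In another direction, Siejakowski \cite{Sie}
interpreted the linearized gluing equations cohomologically, and Ming and Wu
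\cite{MW} recently proved the untwisted 1-loop conjecture in general. They
evaluate infinitesimal M\"obius transformations at ideal vertices and compute
the torsion of the resulting mapping cone by changes of basis.

Here we reprove Yoon's theorem without Ptolemy equations, character varieties
or based chain complexes. Let $M_\varphi$ be the bundle over the circle whose
fiber is the once-punctured torus $F$ and whose monodromy is
$\varphi\in\mathrm{SL}_2(\Zbb)$. Let $\Tcal_\varphi$ be its canonical
triangulation, and use the infinite cyclic cover $F\times\Rbb$.

\begin{theorem}[{\cite[Thm.~1.3]{Yoon}}]\label{thm.main}
If $M_\varphi$ is hyperbolic, then
$\tau^\CS(\Tcal_\varphi,t)\doteq\tau(M_\varphi,t)$.
\end{theorem}

\begin{corollary}[{\cite[Cor.~1.4]{Yoon}}]\label{cor.main}
If $M_\varphi$ is hyperbolic, then
$\tau^\CS_\gamma(\Tcal_\varphi)=\pm\tau_\gamma(M_\varphi)$ for every peripheral
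curve $\gamma$.
\end{corollary}

The idea is the following. In the universal cover, a solution of the linearized
gluing equations is the same as an infinitesimal motion of the ideal vertices
modulo $\slt=\slt(\Cbb)$. Taking invariants under $\pi_1(F)$ gives an exact
sequence
\[
0\to\Cbb\to
\{\text{solutions on }F\times\Rbb\}\to H^1(F;\slt)\to\Cbb\to0 .
\]
So the monodromy has the same characteristic polynomial on the two middle
terms. On the first this polynomial is $\tau^\CS$, and on the second it is
$\tau$. The only determinant that we have to evaluate is that of a triangular
matrix.

Several ingredients are borrowed. The restriction of $\slt$ to the ideal
vertices is the evaluation map of \cite{MW}, which we need only as a map of
modules. Proposition~\ref{prop.ses} is the first-order form of Thurston's
developing map, and moving ideal vertices modulo M\"obius transformations is
familiar from \cite{Pen}. Lemma~\ref{lem.flat} is \cite[Rmk.~3.9]{Yoon}, and our
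direct proof of it follows the idea of \cite[Lem.~3.3]{Yoon}. No result of
\cite{Yoon}, \cite{DGY} or \cite{MW} is assumed.

Section~\ref{sec.twist} contains the definition of $\tau^\CS(\Tcal,t)$, and
Section~\ref{sec.fields} relates it to vector fields. Section~\ref{sec.bundle}
specializes to $M_\varphi$, and Section~\ref{sec.proof} concludes the proofs.

\section{The twisted 1-loop invariant}\label{sec.twist}

Let $M=\Hbb^3/\pi$, with $\pi\subset\mathrm{PSL}_2(\Cbb)$, be a 1-cusped
hyperbolic 3-manifold. Fix an epimorphism $\alpha:\pi\to\Zbb$ with kernel
$\Gamma$, and let $g\in\pi/\Gamma$ be the generator with $\alpha(g)=1$. Let
$\Tcal$ be a triangulation of $M$ by hyperbolic ideal tetrahedra
$\Delta_1,\dots,\Delta_N$, with edges $e_1,\dots,e_N$. Its lifts to
$\Hbb^3/\Gamma$ and to $\Hbb^3$ are denoted by $\widetilde\Tcal$ and
$\widehat\Tcal$. The ideal vertices of $\widehat\Tcal$ form a single
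$\pi$-orbit $P\subset\CP$, and we may assume that $\infty\notin P$.

Order the vertices of each $\Delta_j$ compatibly with the orientation, and lift
these orderings. For a tetrahedron of $\widehat\Tcal$ with vertices
$p_0,\dots,p_3$, put $p_{ab}=p_a-p_b$. The pairs of opposite edges $\{01,23\}$,
$\{02,13\}$ and $\{03,12\}$ carry the shapes
\[
z=\frac{p_{02}\,p_{13}}{p_{03}\,p_{12}},\qquad z'=\frac1{1-z},\qquad
z''=1-\frac1z .
\]
We write $z^\square$ for any of the three and set
$\zeta^\square=d\log z^\square/dz$. Then
\begin{equation}\label{eqn.ratio}
(\zeta:\zeta':\zeta'')=(z-1:-z:1)
=(p_{01}p_{23}:p_{02}p_{31}:p_{03}p_{12}).
\end{equation}

Choose lifts $\widetilde e_i$ and $\widetilde\Delta_j$ to $\widetilde\Tcal$.
Let $\mathbf G^\square(t)$ be the $N\times N$ matrix in whose $(i,j)$-entry the
coefficient of $t^k$ counts the edges of $g^k\widetilde\Delta_j$ that carry
$z_j^\square$ and are glued to $\widetilde e_i$. Put
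\[
\mathbf J(t)=\mathbf G(t)\,\diag(\zeta_j)+\mathbf G'(t)\,\diag(\zeta'_j)
+\mathbf G''(t)\,\diag(\zeta''_j).
\]
A \emph{combinatorial flattening} is a triple $f,f',f''\in\Zbb^N$ that satisfies
\begin{equation}\label{eqn.flat}
f+f'+f''=(1,\dots,1)^T,\qquad
\mathbf G(1)f+\mathbf G'(1)f'+\mathbf G''(1)f''=(2,\dots,2)^T
\end{equation}
and a further condition along peripheral curves, which Lemma~\ref{lem.flat}
will allow us to ignore.

\begin{definition}[\cite{GY}]
Given a combinatorial flattening, the \emph{twisted 1-loop invariant} is
\begin{equation}\label{eqn.def}
\tau^\CS(\Tcal,t)=\frac{\det\mathbf J(t)}
{\prod_{j}\zeta_j^{f_j}{\zeta_j'}^{f_j'}{\zeta_j''}^{f_j''}} .
\end{equation}
Changing the lifts or the vertex orderings multiplies it by some $\pm t^k$.
\end{definition}

\section{Vector fields on the ideal vertices}\label{sec.fields}

Let $V=\prod_{p\in P}T_p\CP$ be the space of all vector fields on the set $P$.
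The group $\pi$ acts on $V$ by push-forward. We view $\slt$ as the space of
vector fields $(a+bx+cx^2)\,\partial_x$ on $\CP$, on which push-forward is the
adjoint action. Restriction to $P$ makes $\slt$ a submodule of $V$.

\subsection{A single tetrahedron}

Give the four vertices of a tetrahedron velocities, and let $\dot z$ be the
resulting derivative of its shape. We use three facts.
\begin{enumerate}
\item[(a)] Exactly one element of $\slt$ takes prescribed values at three given
points.
\item[(b)] Given the velocities of three vertices, exactly one velocity of the
fourth produces a prescribed $\dot z$.
\item[(c)] We have $\dot z=0$ if and only if the four velocities are the values
of an element of $\slt$.
\end{enumerate}
Fact (a) is quadratic interpolation, and (b) holds because $z$ is a M\"obius
function of each vertex. In (c), ``if'' is the invariance of the cross-ratio,
and ``only if'' then follows from (a) and (b).

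\subsection{The linearized gluing equations}

If a tetrahedron $\Delta$ of $\widehat\Tcal$ carries the shape $z^\square$ at
an edge $e$, put $\zeta(\Delta,e)=\zeta^\square$. Let $Z$ be the $\pi$-module
of all complex functions $w$ on the set of tetrahedra of $\widehat\Tcal$ such
that
\begin{equation}\label{eqn.lin}
\sum_{\Delta\supset e}\zeta(\Delta,e)\,w(\Delta)=0
\qquad\text{for every edge $e$ of }\widehat\Tcal .
\end{equation}
For $v\in V$, let $Dv(\Delta)$ be the derivative $\dot z$ of the shape of
$\Delta$ when its vertices move with velocity $v$.

\begin{proposition}\label{prop.ses}
The sequence $0\to\slt\to V\xrightarrow{D}Z\to0$ is an exact sequence of
$\pi$-modules.
\end{proposition}

\begin{proof}
The map $D$ is equivariant because cross-ratios are M\"obius invariant. Given
an edge $e$, use a coordinate in which its ends are $\infty$ and $0$. Let
$q_0,q_1,\dots,q_d=q_0$ be the third vertices of the successive faces around
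$e$. The tetrahedron $\Delta^m=(\infty,0,q_{m-1},q_m)$ has shape $q_m/q_{m-1}$
at $e$. Hence, when the ends of $e$ are at rest,
\begin{equation}\label{eqn.tele}
\zeta(\Delta^m,e)\,\dot z(\Delta^m)
=\frac{\dot q_m}{q_m}-\frac{\dot q_{m-1}}{q_{m-1}} .
\end{equation}
Any $v\in V$ can be made to vanish at the ends of $e$ by subtracting an element
of $\slt$, and this does not change $Dv$. Summing \eqref{eqn.tele} over $m$
then shows that $Dv$ satisfies \eqref{eqn.lin}.

By (c), $Dv=0$ if and only if $v$ agrees with an element of $\slt$ on each
tetrahedron. Adjacent tetrahedra share three vertices, so by (a) these elements
all coincide. Thus $\ker D=\slt$.

Finally let $w\in Z$. Give the vertices of one tetrahedron velocities with
$\dot z=w$. By (b), they continue in a unique way across each face, subject to
$\dot z=w$, and hence along any chain of adjacent tetrahedra. We claim that
going once around an edge $e$ returns the initial velocities. Continuation
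commutes with adding an element of $\slt$, so we may assume that the ends of
$e$ are at rest. Then \eqref{eqn.lin} and \eqref{eqn.tele} give
$\dot q_d=\dot q_0$, which proves the claim. As $\Hbb^3$ is simply connected,
the continuation is therefore independent of the chain. The tetrahedra at a
vertex $p$ are connected to one another through faces containing $p$, so they
all give $p$ the same velocity. This defines $v\in V$ with $Dv=w$.
\end{proof}

\subsection{The twisted 1-loop invariant as a characteristic polynomial}

The next two lemmas treat the numerator and the denominator of \eqref{eqn.def}.

\begin{lemma}\label{lem.char}
If $\mathbf J(t)$ has entries in $\Cbb[t]$ and $\det\mathbf J(0)\neq0$, then
the space $Z^\Gamma$ of $\Gamma$-invariants is finite-dimensional, and
\[
\det\mathbf J(t)=\det\mathbf J(0)\cdot\det(1-tg\mid Z^\Gamma).
\]
\end{lemma}

\begin{proof}
A $\Gamma$-invariant function $w$ consists of $N$ sequences
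$k\mapsto w(g^k\widetilde\Delta_j)$, $k\in\Zbb$. The element $g^{-1}$ acts on
them as the shift $S$ that replaces $k$ by $k+1$, and \eqref{eqn.lin} reads
$\mathbf J(S)w=0$. Let $\diag(d_1,\dots,d_N)$ be the Smith normal form of
$\mathbf J$ over $\Cbb[t]$, with each $d_i$ monic. Then
$Z^\Gamma\cong\bigoplus_i\ker d_i(S)$, compatibly with $S$. Since
$d_i(0)\neq0$, the solutions of the scalar recurrence $d_i(S)u=0$ are freely
determined by $\deg d_i$ consecutive terms, and $S$ acts on them by the
companion matrix of $d_i$. So $\det\mathbf J(t)$ is a constant multiple of
$\det(t-g^{-1}\mid Z^\Gamma)$, and hence of $\det(1-tg\mid Z^\Gamma)$. Setting
$t=0$ gives the constant.
\end{proof}

\begin{lemma}\label{lem.flat}
Up to sign, the denominator of \eqref{eqn.def} is the same for all integer
solutions of \eqref{eqn.flat}.
\end{lemma}

\begin{proof}
The stabilizer of $p\in P$ is parabolic, so it acts trivially on $T_p\CP$.
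Hence there is a $\pi$-invariant $v\in V$ with no zeros. For an edge with ends
$p$ and $q$, put $\ell=(p-q)^2/(v(p)v(q))$. Since
$(\gamma p-\gamma q)^2=\gamma'(p)\gamma'(q)(p-q)^2$ for $\gamma\in\pi$, this
number depends only on the image of the edge in $\Tcal$. By \eqref{eqn.ratio},
the product of $\ell$ over the two edges of $\Delta_j$ that carry $z_j^\square$
is $\kappa_j(\zeta_j^\square)^2$, with $\kappa_j\neq0$ independent of
$\square$. Raise this to the power $f_j^\square$ and multiply over all $j$ and
$\square$. By \eqref{eqn.flat} the result is
\[
\prod_i\ell(e_i)^2=\Big(\prod_j\kappa_j\Big)
\Big(\prod_j\zeta_j^{f_j}{\zeta_j'}^{f_j'}{\zeta_j''}^{f_j''}\Big)^2,
\]
and neither $\ell(e_i)$ nor $\kappa_j$ depends on $(f,f',f'')$.
\end{proof}

\section{Once-punctured torus bundles}\label{sec.bundle}

From now on $M=M_\varphi$ is hyperbolic, $\Tcal=\Tcal_\varphi$ and
$\Gamma=\pi_1(F)$.

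\subsection{The canonical triangulation}

The triangulation $\Tcal_\varphi$ is built by layering \cite{FH}, and it
consists of hyperbolic ideal tetrahedra \cite{Lac,Gue}. Layering means that the
tetrahedra of $F\times\Rbb$ form a stack $\widetilde\Delta_n$, $n\in\Zbb$, with
$g\widetilde\Delta_n=\widetilde\Delta_{n+N}$. Each $\widetilde\Delta_n$ is laid
on an ideal triangulation of $F$ and performs a diagonal exchange. It covers
its \emph{bottom} edge and creates one new edge $\widetilde e_n$, its
\emph{top} edge, which is opposite to the bottom edge. We need only two
features of this construction.
\begin{enumerate}
\item[(L1)] Every edge is the top edge of exactly one tetrahedron and the
bottom edge of exactly one.
\item[(L2)] The tetrahedron $\widetilde\Delta_n$ occurs once around
$\widetilde e_n$, and all other tetrahedra around $\widetilde e_n$ have larger
index.
\end{enumerate}
We order the vertices so that the top and bottom edges carry the shape $z$, and
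we use the lifts $\widetilde e_n$ and $\widetilde\Delta_n$ with $1\le n\le N$.

\subsection{The twisted 1-loop invariant of $\Tcal_\varphi$}

\begin{proposition}\label{prop.loop}
$\tau^\CS(\Tcal_\varphi,t)=\pm\det(1-tg\mid Z^\Gamma)$.
\end{proposition}

\begin{proof}
By (L2), $\mathbf J(t)$ has entries in $\Cbb[t]$, and $\mathbf J(0)$ is upper
triangular with diagonal entries $\zeta_1,\dots,\zeta_N$. By (L1), the triple
$f=(1,\dots,1)^T$, $f'=f''=0$ solves \eqref{eqn.flat}. So by
Lemma~\ref{lem.flat} the denominator of \eqref{eqn.def} is
$\pm\zeta_1\cdots\zeta_N=\pm\det\mathbf J(0)$. Now apply Lemma~\ref{lem.char}.
\end{proof}

\begin{example}
The figure-eight knot complement has $N=2$, and all of its shapes equal
$(1+\sqrt{-3})/2$. The gluing equations at $\widetilde e_1$ and
$\widetilde e_2$ are $z_1(z_2'z_3')^2z_4=1$ and $z_2(z_3''z_4'')^2z_5=1$. The
numbers $a=2\zeta'/\zeta$ and $b=2\zeta''/\zeta$ satisfy $a+b=-2$ and $ab=4$,
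so
\[
\tau^\CS(\Tcal_\varphi,t)\doteq
\det\begin{pmatrix}1+at&a+t\\ bt+t^2&1+bt\end{pmatrix}=(1-t)(1-5t+t^2).
\]
\end{example}

\subsection{The adjoint twisted Alexander polynomial}

We identify $F$ with its compact core, whose cohomology is that of $\Gamma$.
Since $\Gamma$ is non-elementary, $H^0(\Gamma;\slt)=0$. The classical formula
for the torsion of a mapping torus \cite{Mil,Fri}, which is also the starting
point in \cite{Yoon,DGY}, therefore reads
\begin{equation}\label{eqn.fibered}
\tau(M_\varphi,t)\doteq\det\big(1-tg\mid H^1(\Gamma;\slt)\big).
\end{equation}
(Other conventions replace $t$ or $g$ by its inverse. This makes no difference,
because $\tau(M,t)\doteq\tau(M,t^{-1})$ \cite{Kit,KL}.)

\begin{proposition}\label{prop.four}
There is a $g$-equivariant exact sequence
\[
0\to\Cbb\to Z^\Gamma\to H^1(\Gamma;\slt)\to\Cbb\to0
\]
in which $g$ acts trivially on both copies of $\Cbb$.
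\end{proposition}

\begin{proof}
Proposition~\ref{prop.ses} and the vanishing of $H^0(\Gamma;\slt)$ give an
exact sequence of $\pi/\Gamma$-modules
\[
0\to H^0(\Gamma;V)\to Z^\Gamma\to H^1(\Gamma;\slt)\to H^1(\Gamma;V).
\]
Fix $p\in P$. Its stabilizer in $\pi$ has a basis $\lambda,\mu$, where
$\lambda\in\Gamma$ represents $\partial F$ and $\alpha(\mu)=1$. Thus
$P=\Gamma/\langle\lambda\rangle$, and the $\Gamma$-module $V$ is coinduced from
the trivial $\langle\lambda\rangle$-module $T_p\CP$. By Shapiro's lemma
\cite[III.6]{Bro}, restriction to $\langle\lambda\rangle$ followed by
evaluation at $p$ is an isomorphism
\[
H^i(\Gamma;V)\cong H^i(\langle\lambda\rangle;T_p\CP)\cong\Cbb\qquad(i=0,1).
\]
The action of $g$ on these lines is trivial, because its representative $\mu$
commutes with $\lambda$, fixes $p$ and acts trivially on $T_p\CP$.

It remains to see that the last map of the sequence is onto. It is the
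composite
\[
H^1(F;\slt)\to H^1(\partial F;\slt)\to H^1(\partial F;T_p\CP).
\]
The first arrow is onto because $H^2(F,\partial F;\slt)$ is Poincar\'e dual to
$H^0(F;\slt)=0$. The second is onto because $\slt\to T_p\CP$ is onto and
$\partial F$ is one-dimensional.
\end{proof}

\section{Proofs}\label{sec.proof}

\subsection{Proof of Theorem~\ref{thm.main}}

Let $W$ be the image of $Z^\Gamma$ in $H^1(\Gamma;\slt)$.
Proposition~\ref{prop.four} gives
\[
\det(1-tg\mid Z^\Gamma)=(1-t)\det(1-tg\mid W)
=\det\big(1-tg\mid H^1(\Gamma;\slt)\big).
\]
Up to $\pm t^k$, the left side is $\tau^\CS(\Tcal_\varphi,t)$ by
Proposition~\ref{prop.loop}, and the right side is $\tau(M_\varphi,t)$ by
\eqref{eqn.fibered}. \qed

\begin{remark}
The argument never writes $\varphi$ as a word in Dehn twists. In particular,
monodromies of positive and of negative trace are treated together.
\end{remark}

\subsection{Proof of Corollary~\ref{cor.main}}

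This deduction is the one made in \cite{Yoon}. The two polynomials in
Theorem~\ref{thm.main} vanish at $t=1$. Their derivatives there are
$\pm\tau^\CS_\lambda(\Tcal_\varphi)$ by \cite[Thm.~1.7]{GY} and
$\pm\tau_\lambda(M_\varphi)$ by \cite{Yam} (see also \cite[Sec.~1.2]{GY}). This
settles the case $\gamma=\lambda$. By \cite[Sec.~5.3]{Sie}, the equality for
one peripheral curve implies it for all the others. \qed

\end{document}
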